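# Sharp weak Harnack constants and the full Cartan property for nonlocal $W^{s,1}$-minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the weak Harnack inequality for $W^{s,1}$-subminimizers in any doubling space of dimension $Q$, with constant $e^{C/s}(1-s)^{-(Q-1)_+}$. Both rates are optimal, and in $\mathbb R^n$ we find the exact asymptotics of the best constant as $s\to0$. In connected spaces we also prove the strong Cartan property at every point. This improves the three main theorems of Lahti, Li and Nguyen.

## 1. Introduction

### Setting

Let $(X,d)$ be a separable metric space with a Borel regular measure $\mu$ such that, for all $x$ and $0<r<R$,
$$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty,\qquad \mu(B(x,r))\ge c_Q(r/R)^Q\mu(B(x,R)).$$
Here $Q>0$. Functions are measurable and finite a.e. For $0<s<1$ and $x\ne y$ put
$$K(x,y)=\frac1{\mu(B_{x,y})\,d(x,y)^s},\qquad B_{x,y}=B(x,d(x,y))\cup B(y,d(x,y)),$$
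and let $K(x,x)=0$. Write $\Delta f=f(x)-f(y)$, $[f]_U=\iint_{U\times U}|\Delta f|K\,d\mu\,d\mu$ and $[f]=[f]_X$. For open $\Omega$, the space $W_0^{s,1}(\Omega)$ consists of the $\eta\in L^1(X)$ with $[\eta]<\infty$ that vanish a.e. outside $\Omega$.

As in [LLN], $u$ is an *$s$-subminimizer* in $\Omega$ if $[u]_\Omega<\infty$ and
$$\mathcal F(u,\eta):=\iint_{X\times X}\big(|\Delta u|-|\Delta(u+\eta)|\big)K\le0$$
for all nonpositive $\eta\in W_0^{s,1}(\Omega)$. For *superminimizers* one takes $\eta\ge0$, and for *minimizers* all $\eta$.

Let $\operatorname{cap}(A,U)=\inf[v]$, taken over $v$ supported in $U$ and equal to $1$ near $A$. A set $A$ is *$s$-thin* at $x$ if
$$\operatorname{cap}(A\cap B(x,r),B(x,2r))=o\big(\operatorname{cap}(B(x,r),B(x,2r))\big)\quad\text{as }r\to0 .$$
Finally, $u^\vee(x)$ is the infimum of the $t$ for which $\{u>t\}$ has density zero at $x$, and $u^\wedge=-(-u)^\vee$.

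### Previous results

For complete connected $X$ and $Q>s$, Lahti, Li and Nguyen [LLN, Theorem 1.1] proved that subminimizers satisfy
$$\operatorname*{ess\,sup}_{B(x_0,r)}(u-k_0)\le H\Big(\frac R{R-r}\Big)^Q\frac1{\mu(B(x_0,R))}\int_{B(x_0,R)}(u-k_0)_+\,d\mu \tag{1.1}$$
for $k_0\in\mathbb R$, $0<r<R$ and $B(x_0,R)\subset\Omega$. Let $H_X(s)$ be the least such $H$. Under a $1$-Poincaré inequality they obtain $H_X(s)\le(C/s)^{Q/s}$. Without it, tracking the constants in their proof gives a bound of order $(1-s)^{-Q}$ as $s\to1$.

Related density estimates are due to Caffarelli, Roquejoffre and Savin [CRS] in $\mathbb R^n$, to Kline [K] in doubling spaces, and to Kwaśnicki and Thompson [KT] for Euclidean viscosity subsolutions.

For $A$ thin at $x\in\overline A\setminus A$, [LLN, Theorem 1.3] gives a weak Cartan property, using $k=k(s,C_\mu)>3$ superminimizers. A single superminimizer is obtained only when $\{x\}$ has positive capacity [LLN, Theorem 1.4], which never happens in unweighted $\mathbb R^n$. For local energies, the strong property is proved in [BBL] for $p>1$. For $p=1$ the local weak version is in [L], and a version with one set is in [BLP, Section 8].

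### New results

**Theorem A.** *There is $C=C(C_\mu,Q,c_Q)$ such that the following holds with*
$$H=e^{C/s}(1-s)^{-(Q-1)_+}.$$
*Let $u$ be an $s$-subminimizer in $\Omega\supset B(x_0,R)$ and let $0<r<R$. For every $t<\operatorname{ess\,sup}_{B(x_0,r)}u$,*
$$\mu(\{u>t\}\cap B(x_0,R))\ge H^{-1}\Big(\frac{R-r}R\Big)^Q\mu(B(x_0,R)). \tag{1.2}$$
*Consequently, for all $q>0$ and $k_0\in\mathbb R$,*
$$\operatorname*{ess\,sup}_{B(x_0,r)}(u-k_0)_+^q\le H\Big(\frac R{R-r}\Big)^Q\frac1{\mu(B(x_0,R))}\int_{B(x_0,R)}(u-k_0)_+^q\,d\mu. \tag{1.3}$$
*If $X$ is complete and supports a $1$-Poincaré inequality, one can take $H=e^{C/s}$, with $C$ depending also on the Poincaré constants.*

The general statement assumes neither completeness nor connectedness. Its main point is the dependence on $s$, which is optimal at both ends.

**Theorem B.**

1. *For every $Q>1$ there is a compact, path-connected, Ahlfors $Q$-regular space with $H_X(s)\ge c(1-s)^{-(Q-1)}$ for all $s$ near $1$. The examples are $s$-minimizers.*
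2. *In $\mathbb R^n$, with $Q=n$ and $\psi=\Gamma'/\Gamma$,*
$$\lim_{s\to0}2^{-n/s}H_{\mathbb R^n}(s)=\exp\Big(-\frac n2\big(\psi(1+\tfrac n2)-\psi(1)\big)\Big).$$

For example, $H_{\mathbb R^2}(s)\sim4^{1/s}/e$.

**Theorem C.** *Let $X$ be connected, and let $\Omega$ be bounded and open with $\mu(X\setminus\Omega)>0$. Let $x_0\in\Omega\cap(\overline A\setminus A)$ and $B_r=B(x_0,r)$. If $A$ is $s$-thin at $x_0$, there is a nonnegative $s$-superminimizer $u\in W_0^{s,1}(\Omega)$ in $\Omega$ such that:*

1. *$\lim_{A\ni y\to x_0}u^\wedge(y)=\infty$ and $u^\vee(x_0)=0$;*
2. *$\int_{B_r}u\,d\mu+r^s[u]_{B_r}=o(\mu(B_r))$ as $r\to0$;*
3. *$\{u^\vee>0\}$ is $s$-thin at $x_0$;*
4. *$\min\{u,1\}$ is a characteristic function and an $s$-superminimizer in $\Omega$.*

*Conversely, $A$ is $s$-thin at $x_0$ if some $s$-superminimizer $u$ in $\Omega$ satisfies $\lim_{A\ni y\to x_0}u^\wedge(y)=\infty>u^\vee(x_0)$ and $r^s[u]_{B_r}=O(\mu(B_r))$.*

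Thus [LLN, Theorem 1.3] holds with $k=1$, and the capacity hypothesis of [LLN, Theorem 1.4] can be removed.

**Borrowed ideas.** Comparing $E$ with $E\setminus B_r$ is the method of [CRS]. Half-density balls come from proofs of the boxing inequality; see [PS, KLLZ]. Lemma 2.2 is a logarithmic relative of an estimate in [SV]. Lengths of order $e^{-c/s}$ appear in [BLV]. Summing obstacle solutions is the usual route to a Cartan property. The main new device is the selection of cutting radii in Section 3.

## 2. Basic estimates

Until Section 6, the constants $c,C$ are independent of $s$. For a fixed centre $x_0$ write
$$|x|=d(x,x_0),\quad B_r=B(x_0,r),\quad E_r=E\cap B_r,\quad \theta_E(r)=\mu(E_r)/\mu(B_r).$$
For Euclidean sets, $|S|$ is Lebesgue measure. Put
$$L(E,F)=\int_E\int_FK,\qquad h_F(x)=\int_{F^c}K(x,y)\,d\mu(y),\qquad P(F)=L(F,F^c)=\int_Fh_F .$$
We use the coarea formula $[v]=2\int_{\mathbb R}P(\{v>t\})\,dt$ and submodularity, $P(E\cup F)+P(E\cap F)\le P(E)+P(F)$. Both follow by integrating pointwise statements.

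Doubling gives
$$K(x,y)\ge \frac{c\,\rho^{-s}}{\mu(B(z,\rho))}\qquad\text{for distinct }x,y\in B(z,\rho). \tag{2.1}$$
The integral of $K(x,\cdot)$ over $\{\rho\le d(x,\cdot)<2\rho\}$ is at most $C_\mu\rho^{-s}$. Summing over dyadic annuli, with $d=d(x,y)$,
$$\int_X\min\{1,d/\rho\}K\,d\mu(y)\le\frac{C\rho^{-s}}{s(1-s)},\qquad \int_{d\ge\rho}d^{s/2}K\,d\mu(y)\le\frac Cs\rho^{-s/2}. \tag{2.2}$$
For measurable $S\subset(0,R)$, Tonelli's theorem gives
$$\int_SL(E_r,B_r^c)\,dr=\int_{E_R}\int_X\big|\{r\in S:|x|<r\le|y|\}\big|\,K\,d\mu(y)\,d\mu(x). \tag{2.3}$$
The length in the integrand is at most $\min\{d,R\}$. Hence
$$\frac2R\int_{R/2}^RL(E_r,B_r^c)\,dr\le\frac{C}{s(1-s)}R^{-s}\mu(E_R). \tag{2.4}$$

**Lemma 2.1.** *If $u$ is an $s$-subminimizer in $\Omega\supset B_R$, $t\in\mathbb R$ and $E=\{u>t\}$, then*
$$P(E_r)\le2L(E_r,E\setminus B_r)\qquad\text{for a.e. }r\in(0,R). \tag{2.5}$$

*Proof.* Take $S\subset(0,R)$ with $|S|>0$ and let $\phi=|S|^{-1}\int_S\mathbf 1_{B_r}\,dr$. This function is Lipschitz, takes values in $[0,1]$ and vanishes off $B_R$. So $[\phi]<\infty$ by (2.2).

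Let $T=\min\{(u-t)_+/\varepsilon,1\}$ and $\eta=-\varepsilon\phi T$. Since $|\Delta\eta|\le\mathbf 1_{\Omega\times\Omega}|\Delta u|+\varepsilon|\Delta\phi|$, we have $\eta\in W_0^{s,1}(\Omega)$.

Both $T$ and $w=u-\varepsilon T$ are nondecreasing functions of $u$, so $|\Delta u|=|\Delta w|+\varepsilon|\Delta T|$. Also $u+\eta=w+\varepsilon(1-\phi)T$. When $T(x)\ge T(y)$, it follows that
$$\varepsilon^{-1}\big(|\Delta u|-|\Delta(u+\eta)|\big)\ge\phi(x)\Delta T-T(y)|\Delta\phi|.$$
Use symmetry, $\min\{T(x),T(y)\}\le\mathbf 1_{E\times E}$ and $\mathcal F(u,\eta)\le0$ to get
$$\iint\phi(x)(\Delta T)_+K\le\int_E\int_E(\Delta\phi)_+K<\infty .$$
Restrict the left side to $E\times E^c$ and let $\varepsilon\to0$. The result is
$$\int_SL(E_r,E^c)\,dr\le\int_SL(E_r,E\setminus B_r)\,dr<\infty.$$
As $S$ is arbitrary, the integrands satisfy the same inequality a.e. Finally, $P(E_r)=L(E_r,E^c)+L(E_r,E\setminus B_r)$. ∎

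**Lemma 2.2.** *If $F\subset B_R$ and $\mu(F)\le\theta\mu(B_R)$ with $0<\theta<1$, then $P(F)\ge cR^{-s}\mu(F)\log(1/\theta)$.*

*Proof.* Assume $m=\mu(F)>0$. Fix $x\in F$, and set $D=B(x,2R)$ and $f(\rho)=\mu(B(x,\rho))$, with $f(0)=0$.

For $0<v<\mu(D)$, the set $\{y\in D:f(d(x,y))\le v\}$ has measure at least $v$. Indeed, by left continuity of $f$ it contains the closed ball about $x$ of radius $\sup\{\rho:f(\rho)\le v\}$. The layer-cake formula therefore gives
$$\int_D\frac{d\mu(y)}{\max\{f(d(x,y)),m\}}\ge\int_0^{\mu(D)}\frac{dv}{\max\{v,m\}}\ge1+\log\frac1\theta .$$
The set $F$ contributes at most $1$ to the left side. On $D\setminus F$ the integrand is at most $C_\mu(2R)^sK(x,y)$. Thus $h_F(x)\ge cR^{-s}\log(1/\theta)$. ∎

Define the *thickness* of $F$ at $x$ by
$$\varrho_F(x)=\sup\{\rho>0:\mu(F\cap B(x,\rho))>\tfrac12\mu(B(x,\rho))\},\qquad\sup\emptyset=0.$$
It is nondecreasing in $F$, and positive a.e. on $F$ by the Lebesgue density theorem. If $0<\varrho=\varrho_F(x)<\infty$, then
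$$\mu(F\cap B(x,\varrho))\ge\tfrac12\mu(B(x,\varrho)),\qquad h_F\ge c\varrho^{-s}\ \text{ on }F\cap B(x,\varrho). \tag{2.6}$$
The first bound follows from left continuity. The second follows from (2.1), since $F^c$ fills at least half of $B(x,2\varrho)$.

## 3. The exponent $Q-1$

The factor $1/(1-s)$ in (2.4) comes from short-range interactions across the sphere along which $E$ is cut. We will cut only at radii that avoid the thick parts of $E$.

**Proposition 3.1.** *Let $Q\ge1$, $\frac12\le s<1$ and $\sigma=1-s$. There is $\kappa=\kappa(C_\mu,Q,c_Q)>0$ such that, if $E$ satisfies (2.5) and $\theta_E(R)\le\kappa\sigma^{Q-1}$, then $\mu(E_{R/2})=0$.*

*Proof.* Rescale $d$ and $\mu$ so that $R=1$ and $\mu(B_1)=1$. Then $\mu(B(x,\rho))\ge c_0\rho^Q$ for $x\in B_1$ and $\rho\le1$. Put $m=\mu(E_1)$. We may assume $0<m\le\kappa\le c_0/2$.

For $F\subset E_1$ we then have $\varrho_F\le(2\mu(F)/c_0)^{1/Q}\le1$ on $F$. So (2.6) gives $P(F)\ge c\mu(F)^{1-s/Q}$. Since $s\ge\frac12$ and $\mu(F)\le1$,
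$$\mu(F)\le C_1P(F)^p,\qquad p=\frac{2Q}{2Q-1}>1. \tag{3.1}$$

**Step 1: few radii are forbidden.** For $F\subset E_1$ and $\ell>0$, let $U(F,\ell)$ be the union of the intervals
$$I_F(x)=\big(|x|-\varrho_F(x),\,|x|+\varrho_F(x)\big)$$
over all $x\in F$ with $\varrho_F(x)>\ell$. We claim that for $F'\subset F$,
$$|U(F,\ell)|\le C\ell^{1-Q}\mu(F),\qquad |U(F',\ell/2)\setminus U(F,\ell)|\le C\ell^{1+s-Q}P(F'). \tag{3.2}$$

The $5r$-covering lemma gives disjoint intervals $I_F(x_i)$ of radii $\varrho_i>\ell$ with $|U(F,\ell)|\le10\sum\varrho_i$. The balls $B(x_i,\varrho_i)$ are then disjoint as well. By (2.6),
$$\varrho_i\le\ell^{1-Q}\varrho_i^Q\le C\ell^{1-Q}\mu(F\cap B(x_i,\varrho_i)).$$
Summing proves the first bound.

For the second, if $x\in F'$ and $\varrho_{F'}(x)>\ell$, then $I_{F'}(x)\subset U(F,\ell)$ by monotonicity. Apply the covering lemma to the remaining intervals, whose radii lie in $(\ell/2,\ell]$. For these, (2.6) gives
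$$\varrho_i\le C\ell^{1+s-Q}\varrho_i^{Q-s}\le C\ell^{1+s-Q}\int_{F'\cap B(x_i,\varrho_i)}h_{F'}.$$
Summing proves the claim.

**Step 2: the other radii give cheap cuts.** Let $F=E_r$ with $r\le1$, and let $S\subset(0,r)\setminus U(F,\ell)$ have positive measure. We claim that some $r'\in S$ satisfies
$$P(E_{r'})\le\frac{C_2}{|S|}\Big(\frac{\ell^s}\sigma P(F)+\sqrt{\mu(F)P(F)}\Big). \tag{3.3}$$
For $x\in F$, let $J(x)$ be the inner integral in (2.3).

If $0<\varrho_F(x)\le\ell$, then (2.2) and (2.6) give $J(x)\le C/\sigma\le C\ell^sh_F(x)/\sigma$.

If $\varrho_F(x)>\ell$, then $S$ misses $I_F(x)$. So the integrand of $J(x)$ vanishes for $d<\varrho_F(x)$. Since $\min\{d,1\}\le d^{s/2}$, (2.2) and (2.6) give
$$J(x)\le C\varrho_F(x)^{-s/2}\le Ch_F(x)^{1/2}.$$
Integrate over $F$, apply Cauchy–Schwarz, and use (2.5). This proves (3.3).

**Step 3: parameters.** By (2.4) and (2.5), some $r_0\in(\frac34,1)$ has $P(E_{r_0})\le g_0:=C_3m/\sigma$. For $a\in(0,1)$ define
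$$\ell_k=2^{-k}(a\sigma)^{1/s},\qquad g_k=2^{-Qk}g_0,\qquad v_k=\min\{m,C_1g_k^p\},$$
$$\delta_k=2^QC_2\Big(\frac{\ell_k^s}\sigma+\sqrt{v_k/g_k}\Big).$$
We have $\sum\ell_k^s/\sigma\le Ca$. Summing two geometric series gives
$$\sum_k\sqrt{v_k/g_k}\le\sum_{g_k\ge m^{1/p}}\sqrt{m/g_k}+\sum_{g_k<m^{1/p}}\sqrt{C_1g_k^{p-1}}\le Cm^{1/(4Q)}.$$
Hence $\sum\delta_k\le C(a+\kappa^{1/(4Q)})$.

Next, $\ell_k^{1+s-Q}g_k=C_3a\,2^{-k(1+s)}\ell_0^{1-Q}m$, and $\ell_0\ge a^2\sigma^{1+2\sigma}\ge a^2\sigma/3$. With $C$ from (3.2), this gives
$$b:=C\ell_0^{1-Q}m+C\sum_k\ell_k^{1+s-Q}g_k\le C'a^{2-2Q}\sigma^{1-Q}m\le C'a^{2-2Q}\kappa.$$
Choose first $a$ and then $\kappa$, independently of $s$, so that $b+\sum\delta_k<\frac14$.

**Step 4: iteration.** We construct $r_0>r_1>\dots>\frac12$ such that, with $Z_k=\bigcup_{j\le k}U(E_{r_j},\ell_j)$,
$$P(E_{r_k})\le g_k,\qquad|(r_k,r_0)\setminus Z_k|\le\sum_{j<k}\delta_j. \tag{3.4}$$
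This holds for $k=0$. Suppose it holds up to $k$. Then $|Z_k|\le b$ by (3.2), so
$$|(\tfrac12,r_k)\setminus Z_k|\ge\tfrac14-b-\sum_{j<k}\delta_j>\delta_k.$$
Choose $t\in(\frac12,r_k)$ so that $S=(t,r_k)\setminus Z_k$ has measure $\delta_k$. By (3.1), $\mu(E_{r_k})\le v_k$. Thus (3.3) provides $r_{k+1}\in S$ with
$$P(E_{r_{k+1}})\le\frac{C_2}{\delta_k}\Big(\frac{\ell_k^s}\sigma g_k+\sqrt{v_kg_k}\Big)=g_{k+1}.$$
The second part of (3.4) persists because $(r_{k+1},r_k)\setminus Z_{k+1}\subset S$.

Therefore $\mu(E_{1/2})\le v_k\to0$. ∎

## 4. Proof of Theorem A

We first prove:
$$\text{if }E\text{ satisfies (2.5) and has density }1\text{ at the centre, then }\theta_E(R)\ge H^{-1}. \tag{4.1}$$

For $s\ge\frac12$ this is Proposition 3.1. If $Q<1$, we apply it with the exponent $1$, which is also admissible.

Let $s\le\frac12$ and suppose $\theta_E(R)\le\theta_*<1$. By (2.4) and (2.5), some $r\in(R/2,R)$ has $P(E_r)\le Cs^{-1}R^{-s}\mu(E_R)$. Lemma 2.2 gives
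$$\theta_E(R/2)\le\frac{C}{s\log(1/\theta_*)}\,\theta_E(R).$$
For $\theta_*=e^{-2C/s}$ the factor is $\frac12$. Iterating, $\theta_E(2^{-j}R)\to0$, a contradiction.

Now let $X$ be complete with a $1$-Poincaré inequality, and let $s\ge\frac12$. By [KLLZ, Corollary 1.2], there are structural constants $\gamma\in(0,1)$ and $C$ such that
$$\Big(\frac{\mu(F)}{\mu(B_R)}\Big)^{1-\gamma}\le C(1-s)\frac{R^sP(F)}{\mu(B_R)}\qquad\text{if }F\subset B_R,\ \mu(F)\le\tfrac12\mu(B_R).$$
With (2.4) and (2.5), this gives $\theta_E(R/2)^{1-\gamma}\le C\theta_E(R)$ whenever $\theta_E(R)\le\frac12$. If $\theta_E(R)$ is below a small structural constant, the density again halves at each step. This completes the proof of (4.1).

If $t<\operatorname{ess\,sup}_{B(x_0,r)}u$, then $E=\{u>t\}$ has a density point $z\in B(x_0,r)$. Apply Lemma 2.1 and (4.1) in $B(z,R-r)\subset B(x_0,R)$. Since $B(x_0,R)\subset B(z,2R)$,
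$$\mu(B(z,R-r))\ge c_Q\Big(\frac{R-r}{2R}\Big)^Q\mu(B(x_0,R)).$$
After enlarging $C$, this gives (1.2). Chebyshev's inequality, with $t>k_0$ increasing to the essential supremum, gives (1.3). ∎

## 5. Proof of Theorem B

### 5.1. The limit $s\to1$

**The space.** Let $Y=\{0,1\}^{\mathbb N}$ carry the fair coin measure $\lambda$ and the ultrametric $d_Y(y,y')=2^{-j/(Q-1)}$, where $j$ is the length of the longest common initial segment. For $0<\tau\le1$, the closed balls $D(y,\tau)$ partition $Y$. They all have the same measure, which lies in $(\tau^{Q-1}/2,\tau^{Q-1}]$.

Let $X$ be $[0,6]\times Y$ with $\{0\}\times Y$ collapsed to a point. With $w(t)=\min\{t,1\}$, put
$$d\big((t,y),(t',y')\big)=|t-t'|+\min\{w(t),w(t')\}\,d_Y(y,y'),\qquad d\mu=w(t)^{Q-1}dt\,d\lambda.$$
The triangle inequality holds because an intermediate point that lowers the coefficient of $d_Y\le1$ by $\delta$ adds at least $2\delta$ to the first term. The space is compact and path-connected.

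For $r\le1$ and $|t-t'|<r$, the slice of $B((t,y),r)$ at height $t'$ is a $d_Y$-ball of radius $(r-|t-t'|)/\min\{w(t),w(t')\}$. Its measure times $w(t')^{Q-1}$ is at most $Cr^{Q-1}$, as one sees by separating the cases $w(t')\le2r$ and $w(t')>2r$. It is at least $cr^{Q-1}$ if $|t-t'|<r/2$ and $t'>r/4$. So $X$ is Ahlfors $Q$-regular.

**The minimizer.** Let $\varepsilon=M(1-s)$, where $M$ is a large constant and $s\ge\frac12$ is so close to $1$ that $\varepsilon\le1$. Call the sets $Z=[1,5]\times D(y,\varepsilon)$ *tubes*, and let $\Omega=(2,4)\times Y$. We claim that the characteristic function $u$ of one tube is an $s$-minimizer in $\Omega$.

A point of $\Omega$ has distance at least $\varepsilon$ from the complement of its tube. So (2.2) gives $[u]_\Omega<\infty$. Since $u$ is constant on each tube, it also gives
$$\mathcal F(u,\eta)\le-\sum_Z[\eta]_Z+C\varepsilon^{-s}\|\eta\|_{L^1}\qquad\text{for }\eta\in W_0^{s,1}(\Omega). \tag{5.1}$$

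Fix $Z=[1,5]\times D$ and set $g(t)=\int_D|\eta(t,y)|\,d\lambda(y)$. This vanishes a.e. outside $(2,4)$. For $0<\tau\le\varepsilon$,
$$\tau\int g=\int_1^4t\,(g(t)-g(t+\tau))\,dt\le4\int_1^4|g(t+\tau)-g(t)|\,dt.$$
Since the balls $D(y,\tau)$, $y\in D$, partition $D$,
$$|g(t+\tau)-g(t)|\le2\tau^{1-Q}\int_D\int_{D(y,\tau)}|\eta(t+\tau,y')-\eta(t,y)|\,d\lambda(y')\,d\lambda(y).$$
The pairs occurring here lie in $Z$ and are at distance at most $2\tau$. So $K\ge c\tau^{-Q-s}$ on them. Integrating in $\tau$,
$$[\eta]_Z\ge c\int_0^\varepsilon\tau^{-Q-s}\,\tau^{Q-1}\,\tau\,d\tau\int g=cM\varepsilon^{-s}\int_Z|\eta|\,d\mu .$$
For large $M$, (5.1) now gives $\mathcal F(u,\eta)\le0$, proving the claim.

Apply (1.1) at a point $(3,y)$ of the chosen tube, with $R=1$, $r=\frac12$ and $k_0=0$. We get $1\le CH_X(s)\varepsilon^{Q-1}$, which is part 1.

### 5.2. The limit $s\to0$ in $\mathbb R^n$

Here $K$ is a constant multiple of $|x-y|^{-n-s}$, and we may take the constant to be $1$. Put $\alpha=n|B_1|$ and
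$$p_s=\frac{sP(B_1)}{\alpha|B_1|},\qquad\rho_s=(p_s/2)^{1/s}.$$
Polar coordinates and integration along chords give
$$P(B_1)=\frac{\alpha}{s(1-s)}\int_{\{z\in\mathbb R^{n-1}:|z|<1\}}\big(2\sqrt{1-|z|^2}\big)^{1-s}dz,\qquad p_s=\frac{2^{-s}\,\Gamma(\frac{1-s}2)\,\Gamma(1+\frac n2)}{\sqrt\pi\,\Gamma(1+\frac{n-s}2)}.$$
Since $\psi(\frac12)=\psi(1)-2\log2$, we have $\log p_s=\frac s2(\psi(1+\frac n2)-\psi(1))+O(s^2)$. It therefore suffices to show that $H_{\mathbb R^n}(s)\sim\rho_s^{-n}$.

Balls minimize $P$ among sets of given volume [FS, (4.2)]. By scaling,
$$P(F)\ge\frac\alpha sp_s\rho^{-s}|F|\quad\text{if }|F|\le|B_\rho|,\qquad\text{with equality for }F=B_\rho. \tag{5.2}$$

**Lower bound.** Take $s$ so small that $\rho=\rho_s<1$, and let $u=\mathbf 1_{B_\rho\cup B_1^c}$. By rearrangement, $h_{B_1}(x)\ge\int_{B(x,1)^c}K=\alpha/s$. For $F\subset B_\rho$, (5.2) gives
$$\begin{aligned}P(F\cup B_1^c)-P(B_1)&=P(F)-2\int_Fh_{B_1}\ge2\int_F\Big(\frac\alpha s-h_{B_1}\Big)\\&\ge2\int_{B_\rho}\Big(\frac\alpha s-h_{B_1}\Big)=P(B_\rho\cup B_1^c)-P(B_1).\end{aligned}$$
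If $\eta\in W_0^{s,1}(B_1)$ is nonpositive and $0<t<1$, then $\{u+\eta>t\}$ has the form $F\cup B_1^c$. So $[u+\eta]\ge[u]$ by the coarea formula, and $u$ is a subminimizer in $B_1$. Letting $r\to0$ in (1.1) gives $H_{\mathbb R^n}(s)\ge\rho_s^{-n}$.

**Upper bound.** Let $E$ satisfy (2.5) in $B_1$ and have density $1$ at $0$. Write $V(r)=|E_r|$ and $V(1)=|B_\rho|$. By the last paragraph of Section 4, with the exact volume ratio $((R-r)/R)^n$, it suffices to prove $\rho\ge(1-o(1))\rho_s$ uniformly in $E$. We may assume $\rho\le\rho_s$.

By (4.1), $V(r)\ge e^{-C/s}|B_r|$ for $r\le1$. With $N=\lceil s^{-1/2}\rceil$, it follows that
$$\prod_{j=N}^{2N-1}\frac{V(2^{-j})}{V(2^{-j-1})}\le2^{nN}e^{C/s}.$$
So some $\delta\in[4^{-N},2^{-N}]$ has $V(\delta)\le2^ne^{C/\sqrt s}V(\delta/2)$. Put $I=\int_0^\delta V$. Since $I\ge\frac\delta2V(\delta/2)$, we get $V(\delta)\le e^{C'/\sqrt s}I$.

For $r<\delta$ we have $L(E_r,B_1^c)\le\frac\alpha s(1-\delta)^{-s}V(r)$. By Tonelli's theorem and rearrangement,
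$$\int_0^\delta L(E_r,E_1\setminus B_r)\,dr\le\int_{E_\delta}\int_{E_1}|x-y|^{1-n-s}\le\frac{\alpha\rho^{1-s}}{1-s}V(\delta).$$
Integrate (2.5) over $(0,\delta)$, use (5.2) on the left, and divide by $2\alpha I/s$:
$$\Big(\frac{\rho_s}\rho\Big)^s\le(1-\delta)^{-s}+\frac s{1-s}e^{C'/\sqrt s}\rho_s^{1-s}=1+o(s).$$
Here we used $\delta\to0$ and $\rho_s\le C2^{-1/s}$. Hence $\rho_s/\rho\le1+o(1)$. ∎

## 6. Proof of Theorem C

Constants may now depend on $s$. For a ball $D$ of radius $r$ put $\beta(D)=r^{-s}\mu(D)$, and write $\beta(r)=\beta(B_r)$.

By connectedness, for small $r$ there is $z$ with $|z|=2r$. Then $B(z,r)\subset B_{3r}\setminus B_r$, so (2.1) gives
$$\mu(F)\le Cr^sP(F)\qquad\text{for }F\subset B_r. \tag{6.1}$$
With the coarea formula and (2.2), this shows that $\operatorname{cap}(B_r,B_{2r})$ is comparable to $\beta(r)$ for small $r$. Applying (2.1) in a large ball gives similarly
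$$\mu(F)\le C_\Omega P(F)\qquad\text{for }F\subset\Omega. \tag{6.2}$$
Assume that $A$ is $s$-thin at $x_0$.

**Step 1: an open obstacle** (compare [LLN, Lemma 2.10]). Let $t_i=2^{-i}$. For large $i$ choose $v_i$ supported in $B_{2t_i}$, equal to $1$ on an open set $O_i\supset A\cap B_{t_i}$, with $[v_i]=o(\beta(t_i))$. The set
$$W=X\setminus\Big(\{x_0\}\cup\bigcup_i\big(\overline{B_{t_{i+1}}}\setminus O_i\big)\Big)$$
is open, contains $A$, and satisfies $W\cap B_{t_{i+1}}\subset O_i$.

For $t_{i+2}<r\le t_{i+1}$, use the coarea formula to pick a set $G(r)=\{v_i>t\}$, $0<t<1$, with $P(G(r))\le[v_i]$. We obtain $R_0>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$$W\cap B_r\subset G(r)\subset B_{8r}\subset\Omega,\qquad P(G(r))\le\omega(r)\beta(r)\qquad(0<r\le R_0).$$

**Step 2: hulls.** Let $\rho\le R_0$ and $B_{8\rho}\subset U\subset\Omega$ with $U$ open. A *$(\rho,U)$-hull* is a minimizer of $P$ among measurable sets $E$ with $W\cap B_\rho\subset E\subset U$. The infimum $I$ is at most $P(G(\rho))$.

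Hulls exist. Take admissible $F^i$ with $P(F^i)\le I+2^{-i}$. Submodularity gives $P(F\cup F^i)\le P(F)+2^{-i}$ for every admissible $F$. By Fatou's lemma, $P(\bigcup_{i\ge j}F^i)\le I+2^{1-j}$, and then $\limsup_iF^i$ is a hull.

Submodularity also shows that, for $\rho'<\rho$, the intersection of a $(\rho,U)$-hull and a $(\rho',U)$-hull is a $(\rho',U)$-hull.

**Step 3: small density propagates inward.** Let $E$ be a $(\rho,U)$-hull, and let $R\le R_0$ satisfy $B_{8R}\subset U$. For $r\le R$ the set $(E\setminus B_r)\cup G(R)$ is admissible, so $P(E)\le P(E\setminus B_r)+P(G(R))$. Subtracting the finite quantity $L(E\setminus B_r,E^c)$ and adding $L(E_r,E\setminus B_r)$ gives
$$P(E_r)\le2L(E_r,E\setminus B_r)+P(G(R)).$$
By (2.4),
$$P(E_r)\le C\big(\theta_E(R)+\omega(R)\big)\beta(R)\qquad\text{for some }r\in(R/2,R). \tag{6.3}$$
By Lemma 2.2, there is $\varepsilon_0=\varepsilon_0(s,C_\mu)>0$ such that $\theta_E(R)\le\varepsilon_0$ implies
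$$\theta_E(R/2)\le\tfrac12\big(\theta_E(R)+\omega(R)\big).$$
Decrease $R_0$ so that $\omega(R_0)\le\varepsilon_0$. The estimate can then be iterated. Since $\omega(0+)=0$ and $\mu$ is doubling,
$$\theta_E(R)\le\varepsilon_0\quad\Longrightarrow\quad\lim_{r\to0}\theta_E(r)=0. \tag{6.4}$$

**Step 4: hulls of small pieces are small.** Let $I(\rho)$ be the perimeter of a $(\rho,\Omega)$-hull. It is nondecreasing in $\rho$, and we claim that $I(0+)=0$.

Let $E$ be an $(R,B_{8R})$-hull. By (6.1), $\theta_E(R)\le C\omega(R)$. Fix $R$ so small that (6.4) applies. For small $t$ we then have $\theta_E(t)\le\frac12$, so (2.1) gives $t^{-s}\mu(E_t)\le CL(E_t,E^c)$. By (2.4), some $r\in(t/2,t)$ satisfies
$$I(r)\le P(E_r)\le L(E_t,E^c)+Ct^{-s}\mu(E_t)\le C\int_{E_t}h_E .$$
The right side tends to $0$ with $t$, because $h_E\in L^1(E)$ and $\mu(E_t)\to0$.

**Step 5: construction of $u$.** By Step 4 and (6.2), there is a $(\rho_1,\Omega)$-hull $E^1$ with $\theta_{E^1}(R_0)\le\varepsilon_0$. By (6.4), $a(r):=\theta_{E^1}(r)+\omega(r)\to0$ as $r\to0$.

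Put $e_E(r)=\theta_E(r)+[\mathbf 1_E]_{B_r}/\beta(r)$, and note that $[\mathbf 1_E]_{B_r}\le2P(E_{r'})$ for $r'\ge r$. For every $(\rho,\Omega)$-hull $E\subset E^1$ and $r\le R_0/2$, (6.3) and (6.2) give
$$e_E(r)\le Ca(2r),\qquad e_E(r)\le I(\rho)\,\frac{C_\Omega+2r^s}{\mu(B_r)}.$$
Use the first bound for small $r$ and the second for the remaining $r$. It follows that $\sup_{r\le R_0/2}e_E(r)\to0$ as $\rho\to0$.

By Step 2, we can therefore choose $\rho_j\downarrow0$ and $(\rho_j,\Omega)$-hulls $E^1\supset E^2\supset\cdots$ with
$$P(E^j)+\sup_{r\le R_0/2}e_{E^j}(r)\le2^{-j}\qquad(j\ge2).$$
Set $u=\sum_j\mathbf 1_{E^j}$. By (6.2), $u\in W_0^{s,1}(\Omega)$.

Let $0\le\eta\in W_0^{s,1}(\Omega)$ and $j-1<t<j$. Up to null sets, $\{u>t\}=E^j\subset\{u+\eta>t\}\subset\Omega$. Minimality of $E^j$ and the coarea formula give $[u]\le[u+\eta]$. So $u$ is a superminimizer in $\Omega$. The same argument applies to $\min\{u,1\}=\mathbf 1_{E^1}$, which proves assertion 4.

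We have $u\ge j$ on the open set $W\cap B_{\rho_j}$, and $E^1$ has density zero at $x_0$. This proves assertion 1. Dominated convergence gives $\sum_je_{E^j}(r)\to0$, which proves assertion 2.

**Step 6: thinness.** For small $r$, use (6.3) to choose $F=E^1\cap B_{r'}$ with $r<r'<2r$ and $P(F)\le Ca(2r)\beta(r)$. Since $\mu(F)=o(\mu(B_r))$, doubling gives $\varrho_F\le r/50$ on $B_r$ for small $r$. At every $y\in\{u^\vee>0\}\cap B_r$, the set $F$ has positive upper density. We cover these points in two groups.

First take those with $\varrho_F(y)>0$. By (2.6), the ball $D=B(y,\varrho_F(y))$ satisfies $\beta(D)\le C\int_{F\cap D}h_F$. The $5r$-covering lemma covers these points by balls with total $\beta$ at most $CP(F)$.

Next, for each $N\in\mathbb N$, take those with $\varrho_F(y)=0$ and upper density greater than $1/N$. Each is the centre of arbitrarily small balls $D$ in which $F$ has density in $(1/N,1/2]$. By (2.1), such balls satisfy $\beta(D)\le CN\,L(F\cap D,D\setminus F)$. Using radii below $\delta$, the covering lemma gives a cover with total $\beta$ at most
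$$CN\iint_{(F\times F^c)\cap\{d<2\delta\}}K .$$
This tends to $0$ with $\delta$.

So, for any $\varepsilon>0$, the set $\{u^\vee>0\}\cap B_r$ is covered by countably many balls $D_i$, centred in $B_r$ and of radii at most $r/10$, with $\sum\beta(D_i)\le CP(F)+\varepsilon$. By (2.2) there are Lipschitz cutoffs $0\le\phi_i\le1$, equal to $1$ on $D_i$ and $0$ off $2D_i$, with $[\phi_i]\le C\beta(D_i)$. Testing with $\sup_i\phi_i$ gives
$$\operatorname{cap}(\{u^\vee>0\}\cap B_r,B_{2r})\le CP(F)=o(\beta(r)).$$
This proves assertion 3.

**Step 7: the converse.** Fix $M>\max\{u^\vee(x_0),0\}$. For small $r$, every $y\in A\cap B_r$ has $u^\wedge(y)>2M$, so $\{u<2M\}$ has density zero at $y$. By (1.2) applied to $-u$, we have $u\ge2M$ a.e. near $y$.

Let $T=\min\{(u-M)_+/M,1\}$. Let $0\le\phi\le1$ be $2/r$-Lipschitz, equal to $1$ on $B_r$ and $0$ off $B_{3r/2}$. After a change on a null set, $T\phi$ is admissible for $\operatorname{cap}(A\cap B_r,B_{2r})$. By (2.2),
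$$[T\phi]\le M^{-1}[u]_{B_{2r}}+Cr^{-s}\mu(\{u>M\}\cap B_{2r}).$$
Divide by $\beta(r)$, let $r\to0$, and then let $M\to\infty$. This shows that $A$ is $s$-thin at $x_0$. ∎
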